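\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\e{{\mathbf{e}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Regularity and convergence of probability laws\\
by using an ordinary mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{BC} Bally and Caramellino show that a measure has a density in an
Orlicz--Sobolev space if it can be approximated, in a weak distance, by smooth
densities whose derivatives do not grow too fast. Their argument rests on
localization estimates for Hermite kernels and on weak compactness. We give a
short elementary proof: by iterating the first order error bound of an
ordinary mollifier (see Proposition \ref{key}) we find that the approximating
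densities themselves form a Cauchy sequence. The proof needs neither the
polynomial weights nor the doubling condition of the original statement, and
its constant does not depend on the Young function. It also gives the optimal
exponent in the related $W^{q,p}$ convergence theorem.
\end{abstract}

\parindent 0pt

\section{Introduction}

In this paper we give an elementary proof of the regularity criterion of Bally
and Caramellino \cite[Theorem 2.6]{BC}. The criterion belongs to a line of work
opened by Fournier and Printems \cite{FP}. They observed that a law $\mu$
inherits some regularity from approximations $\mu_n(dx)=f_n(x)dx$ even when the
derivatives of $f_n$ explode, provided that $\mu_n\to\mu$ fast enough. Their
Fourier argument was later replaced by a Besov space argument by Debussche and
Romito \cite{DR} (see also \cite{R}). In \cite{BC} the balance between the two
speeds takes the form of an interpolation inequality in Orlicz spaces, which
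reaches equations with log-H\"older coefficients.

\medskip

The proof in \cite{BC} expands a function in dyadic blocks of Hermite
functions. The blocks are controlled by a kernel estimate taken from Petrushev
and Xu \cite{PX}, by Orlicz duality, and by powers of the operator
$-\Delta+|x|^2$, which bring polynomial weights into the hypotheses. A
regularization and a weak compactness argument then lead from smooth functions
to measures. This is the proof to which the later paper \cite{BC2} refers, and
we know of no other proof of the theorem.

\medskip

Let us describe the result and our argument. We write $d_k$ for the distance
defined by test functions with $k$ bounded derivatives, $\|\cdot\|_{q,\e}$ for
the Sobolev norm of order $q$ built on a Young function $\e$, and
$\beta_\e(R)=R/\e^{-1}(R)$. We prove that $\mu$ has a density $f$ and that
\begin{equation}\label{i1}
\|f\|_{q,\e}\le C\sum_{n=0}^\infty\Big(2^{n(q+k)}\beta_\e(2^{nd})\,
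d_k(\mu,\mu_n)+2^{-nr}\|f_n\|_{q+r,\e}\Big)
\end{equation}
whenever the series converges. This is Theorem \ref{main}. The theorem of
\cite{BC} is the case $r=2m$, with a larger, weighted norm of $f_n$ on the
right.

\medskip

The argument is as follows. Let $g_\delta$ be a function $g$ mollified at scale
$\delta$. The weak norm of $g$ controls every derivative of $g_\delta$, and one
more derivative of $g$ controls $g-g_\delta$. Hence
\begin{equation}\label{i2}
\|g\|_{j,\e}\le C\delta^{-j-k}\beta_\e(\delta^{-d})\,d_k(g\,dx,0)
+C\delta\,\|g\|_{j+1,\e}.
\end{equation}
We substitute this inequality into itself $r-1$ times. At each substitution
the gain $\delta$ pays exactly for the extra derivative, so the first term
keeps its size while the second becomes $\delta^r\|g\|_{q+r,\e}$. Taking
$g=f_{n+1}-f_n$ and $\delta=2^{-n}$ and summing over $n$, we get (\ref{i1}).
Apart from the completeness of Orlicz spaces, only the fundamental theorem of
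calculus and convexity are involved.

\medskip

The ingredients have classical origins, and our contribution is to see that
they suffice. For the $L^1$ norm, $j=0$ and $k=1$, (\ref{i2}) is a form of the
multidimensional Hardy--Landau--Littlewood inequality (see \cite{KO,BSh}). The
splitting $g=g_\delta+(g-g_\delta)$ is the one used by Bogachev, Kosov and
Zelenov \cite[Theorem 3.2]{BKZ} for its fractional version, and theirs is the
argument closest to ours. Bounds of the total variation by the Wasserstein
distance under higher smoothness are given in \cite{CW} and in
\cite[Section 4]{AHP}; the latter uses kernels with vanishing moments and
Taylor expansions. The iteration of (\ref{i2}), an induction of the kind
familiar from inequalities for intermediate derivatives, lets us do without
such kernels and without any Littlewood--Paley decomposition. Finally, summing
the differences of successive approximations is Bernstein's device in
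approximation theory, and it is the usual way to prove embeddings of real
interpolation spaces (see \cite{LP} and \cite[Section 3.5]{BL}).

\medskip

Section \ref{sect-results} contains the definitions, the main theorem with its
proof (Section \ref{sect-main}) and, as a by-product, a sharp rate of
convergence (Section \ref{sect-conv}). The estimate for a single function is
proved in Appendix \ref{app}. No result of \cite{BC} is used. Statements from
that paper are numbered as in its first arXiv version.

\section{Criterion for the regularity of a measure}\label{sect-results}

\subsection{Notations}

Let $\N=\{0,1,2,\ldots\}$ and let $\mathcal{M}$ be the space of finite signed
Borel measures on $\R^d$. For $g\in L^1(\R^d)$ we put $\mu_g(dx)=g(x)dx$.
Derivatives $\partial_\alpha$, $\alpha\in\N^d$, are taken in the weak sense,
and $\|g\|_{k,p}=\sum_{|\alpha|\le k}\|\partial_\alpha g\|_p$ for
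$1\le p\le\infty$. For $k\in\N$ and $\mu,\nu\in\mathcal{M}$ we set
\[
d_k(\mu,\nu)=\sup\Big\{\Big|\int\varphi\,d(\mu-\nu)\Big|:\
\varphi\in C^\infty(\R^d),\ \|\varphi\|_{k,\infty}\le1\Big\},
\]
and we abbreviate $\|g\|_{-k}=d_k(\mu_g,0)$. Thus, for smooth $\varphi$ with
$\|\varphi\|_{k,\infty}<\infty$,
\begin{equation}\label{test}
\Big|\int g\varphi\,dx\Big|\le\|g\|_{-k}\,\|\varphi\|_{k,\infty}.
\end{equation}

\subsection{Orlicz spaces}

By a Young function we mean an even convex function $\e:\R\to[0,\infty)$ which
vanishes at $0$ and nowhere else. This includes the class $\mathcal{E}$ of
\cite{BC}, where strict convexity and the doubling condition
$\e(2s)\le\lambda\e(s)$ are also required. On $[0,\infty)$ the function $\e$ is
an increasing bijection, and by convexity $\e(s)/s$ is non decreasing for
$s>0$. Therefore
\begin{equation}\label{beta}
\beta_\e(R):=\frac{R}{\e^{-1}(R)}=\frac{\e(b)}{b},\qquad b=\e^{-1}(R),
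\end{equation}
is a positive non decreasing function of $R>0$. For $\e(s)=|s|^p$, $p\ge1$, it
equals $R^{1-1/p}$.

\medskip

The Orlicz space $L^\e$ consists of the functions with finite Luxemburg norm
\[
\|g\|_\e=\inf\Big\{c>0:\int\e\big(g(x)/c\big)\,dx\le1\Big\}.
\]
We take one textbook fact for granted (see \cite[Chapter 4, Section 8]{BS}):
$L^\e$ is a Banach space, continuously embedded in $L^1_{\rm loc}$. Weak
derivatives pass to the limit in $L^1_{\rm loc}$, so the space $W^{q,\e}$ with
norm
\[
\|g\|_{q,\e}=\sum_{|\alpha|\le q}\|\partial_\alpha g\|_\e
\]
is complete as well; here $W^{0,\e}=L^\e$. The weighted norms of \cite{BC} are
\begin{equation}\label{weights}
\|g\|_{q,l,\e}=\sum_{|\alpha|\le q}\sum_{|\gamma|\le l}
\|x^\gamma\partial_\alpha g\|_\e\ \ge\ \|g\|_{q,\e}.
\end{equation}

\subsection{Main results}\label{sect-main}

For $q,k\in\N$, $m\ge1$ an integer and $\mu\in\mathcal{M}$, Bally and
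Caramellino consider
\[
\rho_{q,k,m,\e}(\mu)=\inf\sum_{n=0}^\infty\Big(2^{n(q+k)}\beta_\e(2^{nd})\,
d_k(\mu,\mu_{f_n})+2^{-2nm}\|f_n\|_{2m+q,2m,\e}\Big),
\]
where $(f_n)_n$ runs over all sequences in $L^1$, and the space
$\mathcal{S}_{q,k,m,\e}=\{\mu\in\mathcal{M}:\rho_{q,k,m,\e}(\mu)<\infty\}$.

\medskip

Everything follows from the next estimate, which concerns one function at one
scale. Its proof is in Appendix \ref{app}.

\begin{proposition}\label{key}
Let $q,k,r\in\N$ with $r\ge1$. There is a constant $C$, depending only on
$d,q,k,r$, such that for every Young function $\e$, every
$g\in L^1\cap W^{q+r,\e}$ and every $\delta\in(0,1]$,
\begin{equation}\label{keyineq}
\|g\|_{q,\e}\le C\Big(\delta^{-q-k}\beta_\e(\delta^{-d})\,\|g\|_{-k}
+\delta^r\|g\|_{q+r,\e}\Big).
\end{equation}
\end{proposition}

Part $ii)$ of the following theorem is \cite[Theorem 2.6]{BC}, for $q=0$ and
$q\ge1$ at once. It contains \cite[Proposition 2.5]{BC}, the case in which
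$\mu$ is already known to have a smooth density.

\begin{theorem}\label{main}
Let $q,k\in\N$, let $\e$ be a Young function and let $\mu\in\mathcal{M}$.

\smallskip

$i)$ Let $r\ge1$ be an integer and let $f_n\in L^1\cap W^{q+r,\e}$, $n\in\N$.
Suppose that $\sum_nt_n<\infty$, where
\[
t_n=2^{n(q+k)}\beta_\e(2^{nd})\,d_k(\mu,\mu_{f_n})+2^{-nr}\|f_n\|_{q+r,\e}.
\]
Then $\mu=\mu_f$ for some $f\in L^1\cap W^{q,\e}$, and
\begin{equation}\label{mainineq}
\|f\|_{q,\e}\le C\sum_{n\ge0}t_n,\qquad
\|f-f_N\|_{q,\e}\le C\sum_{n\ge N}t_n\quad\mbox{for every }N\in\N,
\end{equation}
with $C$ depending only on $d,q,k,r$.

\smallskip

$ii)$ Let $m\ge1$ be an integer. If $\mu\in\mathcal{S}_{q,k,m,\e}$, then $\mu$
has a density $f\in W^{q,\e}$ and
\[
\|f\|_{q,\e}\le C\rho_{q,k,m,\e}(\mu),
\]
with $C$ depending only on $d,q,k,m$.
\end{theorem}

\textbf{Proof.} $i)$ We apply (\ref{keyineq}) to $g=f_{n+1}-f_n$ with
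$\delta=2^{-n}$. Since
$\|g\|_{-k}\le d_k(\mu,\mu_{f_n})+d_k(\mu,\mu_{f_{n+1}})$ and
$2^{n(q+k)}\beta_\e(2^{nd})$ is non decreasing in $n$, we get
\[
\|f_{n+1}-f_n\|_{q,\e}\le C(t_n+2^rt_{n+1}).
\]
So $(f_n)_n$ converges in $W^{q,\e}$ to some $f$. Summing over $n\ge N$ gives
the second bound in (\ref{mainineq}), and the first follows because
$\|f_0\|_{q,\e}\le t_0$.

It remains to identify $f$. We have $f_n\to f$ in $L^1_{\rm loc}$ and
$d_k(\mu,\mu_{f_n})\le t_n/\beta_\e(1)\to0$, hence
\[
\int\varphi f\,dx=\lim_n\int\varphi f_n\,dx=\int\varphi\,d\mu
\qquad\mbox{for every }\varphi\in C_c^\infty(\R^d).
\]
Thus $f(x)dx$ and $\mu$ agree on bounded Borel sets. As $\mu$ is finite,
$f\in L^1$ and $\mu=\mu_f$.

\smallskip

$ii)$ Take $r=2m$. By (\ref{weights}), each series in the definition of
$\rho_{q,k,m,\e}(\mu)$ dominates the corresponding $\sum_nt_n$. We apply $i)$
to every sequence for which that series is finite and take the infimum.
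$\square$

\begin{remark}
Avoiding compactness also settles a delicate point. The first arXiv version of
\cite{BC} deduces the reflexivity of $W^{q,\e}$ from the doubling condition on
$\e$ alone, which is not enough. For example, $\e(s)=\sqrt{1+s^2}-1$ belongs to
$\mathcal{E}$ and satisfies $\e(s)\le|s|$, so probability densities which
concentrate to a Dirac mass stay in the unit ball of $L^\e$. The proof above
covers this $\e$ like any other, and it covers $L^1$ too.
\end{remark}

\subsection{Convergence criterion in $W^{q,p}$}\label{sect-conv}

The same argument, with $\delta$ optimized, improves
\cite[Theorem 2.11 $i)$]{BC}.

\begin{theorem}\label{conv}
Let $q,k,r\in\N$ with $r\ge1$, let $1\le p<\infty$, and put $s=q+k+d(1-1/p)$.
Let $\eta(n)\ge1$ be a non decreasing sequence which tends to infinity and
satisfies $\eta(n+1)\le a\eta(n)$ for some $a\ge1$. Suppose that
$\mu\in\mathcal{M}$ and $f_n\in L^1$ satisfy, for some $\kappa>s/r$ and all $n$,
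\begin{equation}\label{balance}
\|f_n\|_{q+r,p}\le\eta(n)^{1/\kappa}\qquad\mbox{and}\qquad
d_k(\mu,\mu_{f_n})\le\frac1{\eta(n)}.
\end{equation}
Then $\mu=\mu_f$ with $f\in W^{q,p}$ and, with $C$ independent of $n$,
\[
\|f-f_n\|_{q,p}\le C\eta(n)^{-\theta},\qquad\theta=\frac{r-s/\kappa}{r+s}.
\]
\end{theorem}

\textbf{Proof.} Fix $n$. For $j\in\N$ put $H_j=2^j\eta(n)$ and let $n_j$ be the
first index $\ge n$ with $\eta(n_j)\ge H_j$. Then $n_0=n$ and
$\eta(n_j)\le aH_j$. So $g=f_{n_{j+1}}-f_{n_j}$ satisfies $\|g\|_{-k}\le2/H_j$
and $\|g\|_{q+r,p}\le2(2aH_j)^{1/\kappa}$. We use (\ref{keyineq}) with
$\e=|\cdot|^p$ and $\delta=H_j^{-(1+1/\kappa)/(r+s)}$:
\[
\|f_{n_{j+1}}-f_{n_j}\|_{q,p}\le C\big(\delta^{-s}H_j^{-1}
+\delta^rH_j^{1/\kappa}\big)=2C\,2^{-j\theta}\eta(n)^{-\theta}.
\]
Since $\theta>0$, we can sum over $j$. The limit of $f_{n_j}$ is identified as
the density of $\mu$ as in the proof of Theorem \ref{main}. $\square$

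\begin{remark}
For $r=2m$, the result of \cite{BC} assumes $\kappa>s/m$ and has the exponent
$\min\{1/\kappa,\,1-s/(\kappa m)\}$. Our $\theta$ is the average of these two
numbers with weights $s/(r+s)$ and $r/(r+s)$. It cannot be increased in the
setting of Theorem \ref{conv}. Indeed, take $\mu=0$ and
$f_n=c\,\eta(n)^{-1}\partial_{x_1}^k\phi_{\delta_n}$, with $\phi_\delta$ as in
Appendix \ref{app} and $\delta_n=\eta(n)^{-(1+1/\kappa)/(r+s)}$. Integration by
parts gives $\|f_n\|_{-k}\le c/\eta(n)$, and by scaling $\|f_n\|_{q+j,p}$ is of
the exact order $c\,\eta(n)^{-1}\delta_n^{-s-j}$ for $j\in\N$. So
(\ref{balance}) holds for small $c>0$, while $\|f_n\|_{q,p}$ is of the exact
order $\eta(n)^{-\theta}$.
\end{remark}

\appendix

\section{Mollifiers and density estimates}\label{app}

We fix any smooth probability density $\phi$ supported in the unit ball of
$\R^d$, and we write $\phi_\delta(x)=\delta^{-d}\phi(x/\delta)$ and
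$g_\delta=g*\phi_\delta$. The constants below depend only on $d,q,k,r$ and on
this choice.

\medskip

\textbf{Proof of Proposition \ref{key}.} Let $q\le j<q+r$.

\smallskip

\textbf{Step 1.} We show that
\begin{equation}\label{A1}
\|g-g_\delta\|_{j,\e}\le d\,\delta\,\|g\|_{j+1,\e}.
\end{equation}
Let $u=\partial_\alpha g$ with $|\alpha|\le j$. For almost every $x$,
\[
u(x)-u_\delta(x)=\int\!\!\int_0^1\langle\nabla u(x-ty),y\rangle\,dt\,
\phi_\delta(y)\,dy.
\]
This is the fundamental theorem of calculus when $u$ is smooth, and it extends
to $u\in W^{1,1}_{\rm loc}$ by approximation. Since $|y|\le\delta$ on the
support of $\phi_\delta$, it gives
$|u-u_\delta|\le\delta\sum_{i=1}^d|\partial_iu|*\lambda$, where the probability
measure $\lambda$ is the image of $dt\,\phi_\delta(y)dy$ under
$(t,y)\mapsto ty$. Convolution with $\lambda$ does not increase the norm
$\|\cdot\|_\e$: if $c>\|w\|_\e$, then by Jensen's inequality
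\[
\int\e\Big(\frac{|w|*\lambda(x)}{c}\Big)dx
\le\int\!\!\int\e\Big(\frac{w(x-z)}{c}\Big)dx\,\lambda(dz)\le1.
\]
So $\|u-u_\delta\|_\e\le\delta\sum_i\|\partial_iu\|_\e$. Summing over $\alpha$
gives (\ref{A1}), because each derivative of $g$ occurs at most $d$ times.

\smallskip

\textbf{Step 2.} We show that
\begin{equation}\label{A2}
\|g_\delta\|_{j,\e}\le C\delta^{-j-k}\beta_\e(\delta^{-d})\,\|g\|_{-k}.
\end{equation}
Let $|\alpha|\le j$, $\psi=\partial_\alpha\phi_\delta$ and
$h=\partial_\alpha g_\delta=g*\psi$. By scaling, and since $\delta\le1$,
\[
\|\psi\|_{k,\infty}\le C\delta^{-j-k-d}\qquad\mbox{and}\qquad
\|\psi\|_{k,1}\le C\delta^{-j-k}.
\]
We use (\ref{test}) with two test functions. The first is
$\varphi(y)=\psi(x-y)$, for which $\int g\varphi=h(x)$. The second is
$\varphi(y)=\int\psi(x-y)\,{\rm sign}\,h(x)\,dx$, for which
$\int g\varphi=\|h\|_1$ and $\|\varphi\|_{k,\infty}\le\|\psi\|_{k,1}$. We obtain
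\[
\|h\|_\infty\le A\delta^{-d}\qquad\mbox{and}\qquad\|h\|_1\le A,
\qquad\mbox{where }A=C\delta^{-j-k}\|g\|_{-k}.
\]
We may suppose $A>0$, since otherwise $h=0$. Put $b=\e^{-1}(\delta^{-d})$ and
$\beta=\beta_\e(\delta^{-d})=\delta^{-d}/b$. The first bound says that
$|h|/(A\beta)\le b$. On $[0,b]$, convexity and (\ref{beta}) give
$\e(t)\le t\,\e(b)/b=\beta t$. By the second bound, therefore,
\[
\int\e\Big(\frac{|h|}{A\beta}\Big)dx\le\int\frac{|h|}{A}\,dx\le1.
\]
This means that $\|h\|_\e\le A\beta$, and summing over $\alpha$ gives
(\ref{A2}).

\smallskip

\textbf{Step 3.} We add (\ref{A1}) and (\ref{A2}) and multiply by
$(d\,\delta)^j$:
\[
(d\,\delta)^j\|g\|_{j,\e}-(d\,\delta)^{j+1}\|g\|_{j+1,\e}
\le C\delta^{-k}\beta_\e(\delta^{-d})\,\|g\|_{-k}.
\]
The left hand side telescopes when we sum over $j=q,\ldots,q+r-1$. Dividing the
result by $(d\,\delta)^q$, we obtain (\ref{keyineq}). $\square$

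\begin{thebibliography}{99}

\bibitem{AHP} \textsc{B. Acciaio, S. Hou, G. Pammer} (2025). Estimating causal
distances with non-causal ones. Preprint \texttt{arXiv:2506.22421}.

\bibitem{BC} \textsc{V. Bally, L. Caramellino} (2017). Convergence and
regularity of probability laws by using an interpolation method. \emph{Ann.
Probab.} \textbf{45}, 1110--1159; \texttt{arXiv:1409.3118v1}.

\bibitem{BC2} \textsc{V. Bally, L. Caramellino} (2019). Transfer of regularity
for Markov semigroups. Preprint \texttt{arXiv:1905.06051}.

\bibitem{BS} \textsc{C. Bennett, R. Sharpley} (1988). \emph{Interpolation of
Operators}. Academic Press.

\bibitem{BL} \textsc{J. Bergh, J. L\"ofstr\"om} (1976). \emph{Interpolation
Spaces. An Introduction}. Springer.

\bibitem{BKZ} \textsc{V.I. Bogachev, E.D. Kosov, G.I. Zelenov} (2018).
Fractional smoothness of distributions of polynomials and a fractional analog
of the Hardy--Landau--Littlewood inequality. \emph{Trans. Amer. Math. Soc.}
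\textbf{370}, 4401--4432; \texttt{arXiv:1602.05207}.

\bibitem{BSh} \textsc{V.I. Bogachev, A.V. Shaposhnikov} (2015). Lower bounds
for the Kantorovich distance. \emph{Dokl. Math.} \textbf{91}, 91--93.

\bibitem{CW} \textsc{M. Chae, S.G. Walker} (2020). Wasserstein upper bounds of
the total variation for smooth densities. \emph{Statist. Probab. Lett.}
\textbf{163}, 108771.

\bibitem{DR} \textsc{A. Debussche, M. Romito} (2014). Existence of densities
for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab.
Theory Related Fields} \textbf{158}, 575--596.

\bibitem{FP} \textsc{N. Fournier, J. Printems} (2010). Absolute continuity for
some one-dimensional processes. \emph{Bernoulli} \textbf{16}, 343--360.

\bibitem{KO} \textsc{R.V. Kohn, F. Otto} (2002). Upper bounds on coarsening
rates. \emph{Comm. Math. Phys.} \textbf{229}, 375--395.

\bibitem{LP} \textsc{J.-L. Lions, J. Peetre} (1964). Sur une classe d'espaces
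d'interpolation. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{19},
5--68.

\bibitem{PX} \textsc{P. Petrushev, Y. Xu} (2008). Decomposition of spaces of
distributions induced by Hermite expansions. \emph{J. Fourier Anal. Appl.}
\textbf{14}, 372--414.

\bibitem{R} \textsc{M. Romito} (2018). A simple method for the existence of a
density for stochastic evolutions with rough coefficients. \emph{Electron. J.
Probab.} \textbf{23}; \texttt{arXiv:1707.05042}.

\end{thebibliography}

\end{document}
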